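\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Selberg- and Dotsenko--Fateev-like integrals]
{Selberg- and Dotsenko--Fateev-like integrals by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of Sussman's theorems on the singularities of
Selberg- and Dotsenko--Fateev-like integrals. For symmetric integrands, the apparent
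singularities are removed by one integration-by-parts identity, solved first for the
largest exponent of a monomial and then for the smallest. This also shows that the entire
factor in Sussman's formula is a polynomial. General and ``DF-symmetric'' integrands are
treated by explicit substitutions and polygonal contours. Two of the original statements
predict zeroes that do not exist; we give counterexamples and prove the corrected
statements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $N\geq1$, and write $\triangle_N=\{0\leq x_1\leq\dots\leq x_N\leq1\}$ and
$\square_N=[0,1]^N$. The \emph{Selberg-like integral} of $F\in C^\infty(\triangle_N)$ is
\begin{equation}\label{eq:W}
S_N[F](\bm\alpha,\bm\beta,\bm\gamma)=\int_{\triangle_N}FW\dd x,\qquad
W=\prod_{j=1}^Nx_j^{\alpha_j}(1-x_j)^{\beta_j}\prod_{j<k}(x_k-x_j)^{2\gamma_{j,k}},
\end{equation}
where the exponents $\alpha_j$, $\beta_j$, $\gamma_{j,k}=\gamma_{k,j}$ are complex.
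Motivated by the Coulomb gas formalism of conformal field theory, Sussman
\cite[Thms.\ 1.1--1.4]{Su} continued such integrals meromorphically in the exponents and
showed that symmetry of $F$ removes many of the poles. We reprove all four theorems,
keeping their numbering. The second and fourth need corrections, which are explained in
\S\ref{sec:comments}.

Put $x_0=0$, $x_{N+1}=1$, $2\gamma_{0,j}=\alpha_j$, and $2\gamma_{j,N+1}=\beta_j$. For an
interval $\cI\subsetneq\{0,\dots,N+1\}$ with $|\cI|\geq2$, let
\[
c_\cI=|\cI|-1+2\sum_{j,k\in\cI,\ j<k}\gamma_{j,k},
\]
and let $o_\cI$ be the order to which $F$ vanishes on the face of $\triangle_N$ where all
$x_j$ with $j\in\cI$ coincide. (If this order is infinite, any $o_\cI\in\N$ may be used.)
Let $\mathtt T(N)$ be the set of maximal families of such intervals in which any two
members are nested or disjoint.

\begin{theorem}\label{thm:generic}
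For $F\in C^\infty(\triangle_N)$, there are entire functions
$S_{N;\mathrm{reg},\mathtt I}[F]$ of $(\bm\alpha,\bm\beta,\bm\gamma)$ with
\[
S_N[F]=\sum_{\mathtt I\in\mathtt T(N)}S_{N;\mathrm{reg},\mathtt I}[F]
\prod_{\cI\in\mathtt I}\Gamma(o_\cI+c_\cI).
\]
\end{theorem}

The central result concerns a nonzero symmetric polynomial $F$ and constant exponents
$\alpha_j=\alpha$, $\beta_j=\beta$, $\gamma_{j,k}=\gamma$. Let $\delta_j[F]$ and
$\deg_j[F]$ be the least and greatest values of $\nu_1+\dots+\nu_j$ over the monomials
$x^\nu$ of $F$. Let $\check F(x)=F(1-x_1,\dots,1-x_N)$, and set
\begin{equation}\label{eq:shifts}
\bar\delta_j=\Big\lceil\frac{\delta_j[F]}{j}\Big\rceil,\qquad
\bar\delta'_j=\Big\lceil\frac{\delta_j[\check F]}{j}\Big\rceil,\qquad
\bar d_j=\Big\lfloor\frac{\deg_{N-j+1}[F]}{N-j+1}\Big\rfloor .
\end{equation}

\begin{theorem}\label{thm:sym}
For such $F$, there is a polynomial $S_{N;\mathrm{Reg}}[F]\in\C[\alpha,\beta,\gamma]$ with
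\[
S_N[F]=S_{N;\mathrm{Reg}}[F]\prod_{j=1}^N
\frac{\Gamma(1+\bar\delta_j+\alpha+(j-1)\gamma)\,
\Gamma(1+\bar\delta'_j+\beta+(j-1)\gamma)\,\Gamma(1+j\gamma)}
{\Gamma(2+\bar d_j+\alpha+\beta+(N+j-2)\gamma)\,\Gamma(1+\gamma)}.
\]
\end{theorem}

In \cite{Su}, $S_{N;\mathrm{Reg}}[F]$ is only asserted to be entire. The proof below
computes it in finitely many steps.

\begin{example}
The function $S_{2;\mathrm{Reg}}[x_1^2+x_2^2]$, which is plotted numerically in
\cite[App.\ A]{Su}, equals
$(2+\alpha+2\gamma)(2+\alpha+\beta+\gamma)-\gamma(1+\alpha)$.
\end{example}

The original proof of Theorem \ref{thm:sym} constructs two families of manifolds with
corners by iterated blowup. It continues integrals over both, relates these integrals by
contour identities, and then discards poles using Hartogs' theorem. Veys and
Z\'u\~niga-Galindo \cite{VZ} have since recovered the continuation for general exponents
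from an embedded resolution. Our proof of Theorem \ref{thm:sym} needs no prior
continuation. It occupies \S\ref{sec:aomoto}, \S\ref{sec:sym}, and Appendix
\ref{sec:selberg}, which can be read on their own. There are two steps.
\begin{enumerate}
\item Integration by parts lowers the largest exponent of a monomial. Repeating this
reduces $F$ to $1$ and produces the denominator.
\item The same identity raises the smallest exponent. Repeating this removes the unwanted
poles of the numerator.
\end{enumerate}
The identity is of the type introduced by Aomoto \cite{Ao}, and Iguri and Mansour
\cite{IM} used it as a lowering algorithm for general monomials. What we add is the
second step, together with the count of which linear factors can occur in either step and
how often. For generic $\gamma$ one could instead expand $F$ in Jack polynomials and quote
Kadell's integral \cite{Ka}. That is a deeper input, and the coefficients of the expansion
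have poles in $\gamma$ which would still have to be removed.

The \emph{DF-like integral} $I_N[F]$ is the integral of $FW$ over $\square_N$, with
$\arg(x_k-x_j)=\pi$ when $j<k$ and $x_k<x_j$. For nonempty $S\subseteq\{1,\dots,N\}$, let
\[
a_S=\sum_{j\in S}\Big(1+\alpha_j+\sum_{k\in S\setminus\{j\}}\gamma_{j,k}\Big),\qquad
b_S=\sum_{j\in S}\Big(1+\beta_j+\sum_{k\in S\setminus\{j\}}\gamma_{j,k}\Big).
\]

\begin{theorem}\label{thm:I}
For $F\in C^\infty(\square_N)$, there are entire functions
$I_{N;\mathrm{reg},\mathtt P,\mathtt Q}[F]$ of $(\bm\alpha,\bm\beta,\bm\gamma)$ with
\[
I_N[F]=\sum_{\mathtt P,\mathtt Q}I_{N;\mathrm{reg},\mathtt P,\mathtt Q}[F]
\prod_{S\in\mathtt P}\Gamma(a_S)\prod_{S\in\mathtt Q}\Gamma(b_S),
\]
where $\mathtt P,\mathtt Q$ range over the maximal chains of nonempty subsets of
$\{1,\dots,N\}$.
\end{theorem}

We prove Theorems \ref{thm:generic} and \ref{thm:I} by sector decomposition, a method due
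to Hepp and Speer \cite{He,Sp}; see \cite{Sc} for its toric form. The sectors of
\S\ref{sec:simplex} correspond to the vertices of Loday's associahedron \cite{Lo}, whose
relevance to such integrals is known \cite{AHL}. The gain here is that one explicit
substitution replaces the geometry.

For the last theorem, give $N_+$ of the variables the type $+$ and the other
$N_-=N-N_+$ the type $-$. Fix $\gamma_+\neq0$ and put $\gamma_-=1/\gamma_+$. Take
$\alpha_j=\alpha_\pm$ and $\beta_j=\beta_\pm$ according to the type of $x_j$. Take
$\gamma_{j,k}=\gamma_\pm$ if $x_j,x_k$ both have type $\pm$, and $\gamma_{j,k}=-1$ if their
types differ. Dotsenko and Fateev \cite{DF} work on the plane
\[
\Pi=\{\alpha_++\gamma_+\alpha_-=0,\ \beta_++\gamma_+\beta_-=0\}
\cong\C^2_{\alpha_+,\beta_+}.
\]
A Laurent polynomial $F$ is \emph{DF-symmetric} if it is symmetric in the variables of
each type and
\begin{equation}\label{eq:DFsym}
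(\partial_x+\gamma_+\partial_y)F\big|_{x=y}=0
\quad\text{whenever $x$ has type $+$ and $y$ has type $-$.}
\end{equation}
The same condition appears in the work of Sergeev and Veselov \cite{SV}. We assume that
\begin{equation}\label{eq:nonres}
\gamma_+\neq q/p\qquad(1\leq p\leq N_+,\ 1\leq q\leq N_-).
\end{equation}
This loses nothing. If $\gamma_+=q/p$ and $S$ indexes $p$ variables of type $+$ and $q$ of
type $-$, then $a_S=0$ on all of $\Pi$. The continuation in \cite{Su} is then defined at
no point of $\Pi$, and nothing is claimed about it.

\begin{theorem}\label{thm:DF}
Assume \eqref{eq:nonres}. Let $F$ be DF-symmetric, with the exponents of its monomials in
$[-D,D]$, $D\in\N$. Let $M\geq D+2N\max(|\gamma_+|,|\gamma_-|)$ be an integer. Then there
is an entire function $I_{N;\mathrm{Reg}}[F]$ on $\Pi$ such that the continuation of
$I_N[F]$ satisfies, on $\Pi$,
\[
I_N[F]=I_{N;\mathrm{Reg}}[F]\prod_\pm\prod_{j=1}^{N_\pm}
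\frac{\Gamma(\alpha_\pm+(j-1)\gamma_\pm-M)\,\Gamma(\beta_\pm+(j-1)\gamma_\pm-M)}
{\Gamma(\alpha_\pm+\beta_\pm+(N_\pm+j-2)\gamma_\pm+M+3-2N_\mp)}.
\]
\end{theorem}

Like the proof in \cite{Su}, ours uses the observation of Dotsenko and Fateev that
contours of opposite types can be exchanged. After that, the nested loops of Felder
\cite{Fe} and the substitution $z\mapsto1/z$ replace the recursive comparison of nine
integrals. Contours of Pochhammer type for these integrals are constructed in \cite{Su2}.

\subsection{Some comments on the statements}\label{sec:comments}

Theorems \ref{thm:generic} and \ref{thm:I} are as stated in \cite{Su}. The other two
are false as printed there. The corrections affect the zeroes and leave the assertions
about poles intact.

In \cite[Thm.\ 1.2]{Su}, the numerator of $\bar d_j$ is $\deg_j[F]$ instead of
$\deg_{N-j+1}[F]$. For $j\geq(N+1)/2$ our $\bar d_j$ is no larger than the printed one, so
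our assertion is at least as strong. For each $j<(N+1)/2$ the printed assertion fails.
Indeed, take $F=(x_1\cdots x_N)^r$ with $r\geq1$. Then $S_N[F]$ is given by Selberg's
formula \eqref{eq:selberg} with $\alpha+r$ in place of $\alpha$, which forces
$\bar d_j\geq r$. The printed value is $\lfloor jr/(N-j+1)\rfloor<r$, whereas
\eqref{eq:shifts} gives exactly $r$.

In \cite[Thm.\ 1.4]{Su}, each quotient of gamma functions in Theorem \ref{thm:DF} is
replaced by
\[
\frac{\sin\pi(\alpha_\pm+\beta_\pm+(N_\pm+j-2)\gamma_\pm)}
{\sin\pi(\alpha_\pm+(j-1)\gamma_\pm)\,\sin\pi(\beta_\pm+(j-1)\gamma_\pm)}.
\]
For $N=N_+=1$, $F=1$, and $\alpha_+=\beta_+=\frac12$, this would give
$\int_0^1\sqrt{x(1-x)}\dd x=0$. Theorem \ref{thm:DF} is the version with integrally shifted
gamma functions that is mentioned just after that statement. It implies that the sines in
the denominator clear all poles, and it retains a half-infinite sequence of the zeroes of
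each sine in the numerator. Also, \eqref{eq:DFsym} is DF-symmetry with parameter
$\lambda=1-\gamma_+^{-1}$, as used in the proof in \cite[\S4.2]{Su}. The introduction
there has the opposite sign.

Finally, it suffices to prove each formula when all of
$\alpha_j,\beta_j,\gamma_{j,k}$ have large real part. To see this, suppose that an integral
over $\triangle_N$ or $\square_N$ converges absolutely, and add $\tau$ to every exponent.
Since $|x_k-x_j|\leq1$, the result is holomorphic for $\Re\tau>0$ and continuous as
$\tau\downarrow0$. So the formula persists at each point of absolute convergence at which
its gamma factors are finite. We use the same symbol for an integral and its continuation.

\section{Sectors}

Call $\psi$ an \emph{amplitude} if it is a smooth function of $t\in\square_N$ and the
exponents, and is entire in the exponents. A \emph{unit} is a smooth function on the closed
cube $\square_N$ without zeroes. A continuous branch of a unit, raised to one of the
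exponents, is an amplitude.

\subsection{The simplex}\label{sec:simplex}

\begin{proposition}\label{prop:simplex}
For $F\in C^\infty(\triangle_N)$, there are amplitudes $\psi_{\mathtt I}$ such that
\[
S_N[F]=\sum_{\mathtt I\in\mathtt T(N)}\int_{\square_N}\psi_{\mathtt I}
\prod_{\cI\in\mathtt I}t_\cI^{\,o_\cI+c_\cI-1}\dd t_\cI .
\]
\end{proposition}

\begin{proof}
Each $\mathtt I\in\mathtt T(N)$, together with the root $\cR=\{0,\dots,N+1\}$, is the set
of internal nodes of a binary tree with leaves $0,\dots,N+1$. The two children of a node
$\cI$ are separated by one gap $x_{i+1}-x_i$, which we call $u_\cI$. Each of the $N+1$ gaps
occurs once, so $\cI$ contains exactly $|\cI|-1$ internal nodes, itself included.

The \emph{sector} of $\mathtt I$ is the set where
\[
t_\cI:=u_\cI/u_{\mathrm{parent}(\cI)}\leq1\qquad\text{for all }\cI\in\mathtt I.
\]
A point with distinct positive gaps lies in exactly one sector: cut $\cR$ at the largest
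gap, and treat the two pieces in the same way. The gaps sum to $1$, so on the sector
\[
u_\cI=\frac{m_\cI}{Q},\qquad
m_\cI=\prod_{\cJ\in\mathtt I,\ \cJ\supseteq\cI}t_\cJ,\qquad
Q=1+\sum_{\cI\in\mathtt I}m_\cI ,
\]
where $m_\cR=1$. These formulas parametrize the sector by $t\in\square_N$, up to null sets.
The map $m\mapsto m/Q$ has Jacobian $Q^{-N-1}$, and
$\prod\dd m_\cI/m_\cI=\prod\dd t_\cI/t_\cI$. Hence
\[
\dd x=Q^{-N-1}\prod_{\cI\in\mathtt I}t_\cI^{|\cI|-2}\dd t_\cI .
\]
For $j<k$, let $\cK$ be the smallest node containing $j$ and $k$. Then $x_k-x_j$ is the sum
of $u_\cK$ and certain $u_\cJ$ with $\cJ\subsetneq\cK$. Each ratio $u_\cJ/u_\cK$ is a
monomial in $t$, so
\[
x_k-x_j=(\text{a positive unit})\cdot\prod_{\cI\in\mathtt I,\ \cI\ni j,k}t_\cI .
\]
In particular, $\{t_\cI=0\}$ is mapped into the face attached to $\cI$, so $F(x(t))$
vanishes there to order at least $o_\cI$. By Taylor's formula in one variable at a time,
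$F(x(t))$ is $\prod t_\cI^{o_\cI}$ times a smooth function. Multiplying these expressions
gives the claim.
\end{proof}

\subsection{Polygonal contours}

Let $C_1,\dots,C_N$ be polygonal paths in $\C$ with endpoints in $\{0,1\}$. Assume that,
apart from their endpoints, they avoid $0$, $1$, and each other. Fix continuous logarithms
of $z_j$, $1-z_j$, and $z_k-z_j$ on the product of the open paths. This fixes a branch of
$W$.

\begin{proposition}\label{prop:polygon}
If $F$ is entire, then $\int_{C_1\times\dots\times C_N}FW\dd z$ is a finite sum of integrals
\[
\int_{\square_N}\psi\prod_{S\in\mathtt P}t_S^{a_S-1}\prod_{S\in\mathtt Q}t_S^{b_S-1}\dd t .
\]
Here $\mathtt P$ and $\mathtt Q$ are possibly empty chains of subsets of $\{j:0\in C_j\}$
and $\{j:1\in C_j\}$ respectively, and the $t_S$ are distinct coordinates of $t$. The
amplitude $\psi$ is the product of a constant, $F(z(t))$, and powers of polynomial units.
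\end{proposition}

\begin{proof}
Cut the paths into segments, none containing both $0$ and $1$, and choose one segment from
each path. Parametrize it affinely by $u_j\in[0,1]$. Let $P$ be the set of $j$ whose
segment contains $0$, and write $z_j=v_ju_j$ for these $j$. Let $Q$ be the set of $j$ whose
segment contains $1$, and write $z_j=1-v_ju_j$ for these.

Split the integral according to the order of the $u_j$, $j\in P$. Where
$u_{j_1}\leq\dots\leq u_{j_p}$, let $\mathtt P$ consist of the sets $\{j_1,\dots,j_i\}$ and
substitute $u_j=\prod_{S\in\mathtt P,\,S\ni j}t_S$. The Jacobian is $\prod t_S^{|S|-1}$. If
$j,k\in P$ and $u_j\leq u_k$, then $u_j/u_k$ is a monomial in $t$, and
\[
z_k-z_j=\Big(v_k-v_j\frac{u_j}{u_k}\Big)\prod_{S\in\mathtt P,\ S\ni j,k}t_S .
\]
The first factor is a unit, because $v_j$ and $v_k$ point in different directions. Treat
$Q$ in the same way, and keep the other $u_j$ as coordinates. Every remaining $z_j$,
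$1-z_j$, or $z_k-z_j$ is a unit by the disjointness assumption.
\end{proof}

\section{Meromorphic continuation}

\subsection{Integrals over a cube}

The following fact is classical; cf.\ \cite{GS}.

\begin{proposition}\label{prop:mellin}
If $\psi$ is an amplitude, then
$\prod_i\Gamma(s_i)^{-1}\int_{\square_N}\psi\prod_it_i^{s_i-1}\dd t$ extends to an entire
function of $s\in\C^N$ and the exponents. For $s$ in a compact set, it is bounded by a
constant times some fixed $C^K(\square_N)$-norm of $\psi$.
\end{proposition}

\begin{proof}
In one variable, $n$ integrations by parts give
\[
\frac1{\Gamma(s)}\int_0^1t^{s-1}\psi\dd t
=\sum_{i=0}^{n-1}\frac{(-1)^i\psi^{(i)}(1)}{\Gamma(s+i+1)}
+\frac{(-1)^n}{\Gamma(s+n)}\int_0^1t^{s+n-1}\psi^{(n)}\dd t .
\]
The right side is holomorphic for $\Re s>-n$. Apply this in every variable.
\end{proof}

\subsection{General Selberg- and DF-like integrals}\label{sec:general}

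Theorem \ref{thm:generic} follows at once from Propositions \ref{prop:simplex} and
\ref{prop:mellin}.

The \emph{arc of height} $h\in\mathbb R$ is the polygonal path $0\to\frac12+ih\to1$. Given
distinct heights $h_1,\dots,h_N$ and an entire function $F$, let $I^h[F]$ be the integral of
$FW$ over the product of the corresponding arcs, with the following convention. The powers
of $z_j$ and $1-z_j$ are principal. Each difference in $W$ is written as the variable on
the higher arc minus the variable on the lower arc, with argument in $(-\pi/2,3\pi/2)$.

By Cauchy's theorem, $I^h[F]$ depends only on the order of the heights. Letting them tend
to $0$, with the exponents of large real part, gives
\begin{equation}\label{eq:arcs}
I^h[F]=I_N[F]\qquad\text{if }h_1<\dots<h_N .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:I}]
For entire $F$, combine \eqref{eq:arcs} with Propositions \ref{prop:polygon} and
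\ref{prop:mellin}. The chains can be enlarged to maximal ones because $1/\Gamma$ is entire.

A smooth $F$ has a smooth $2\pi$-periodic extension, so
$F=\sum_{n\in\Z^N}f_ne^{in\cdot x}$ on $\square_N$, with $f_n$ decreasing faster than any
power of $|n|$. For the $n$th term, use the heights $h_j=j\varepsilon$, where
$\varepsilon=(1+|n|)^{-1}$. Then $e^{in\cdot z}$ is bounded on the arcs, uniformly in $n$.
Each unit in Proposition \ref{prop:polygon} has the form $U'+i\varepsilon U''$, with real
polynomials $U',U''$ independent of $\varepsilon$. Its argument is bounded, and its modulus
is at least $\varepsilon\min|U'+iU''|>0$. So every $C^K$-norm of the amplitudes grows at
most polynomially in $|n|$, locally uniformly in the exponents. By the bound in Proposition
\ref{prop:mellin}, the entire coefficients can be summed against the $f_n$, and the sums
are entire.
\end{proof}

\subsection{Aomoto's relation}\label{sec:aomoto}

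Take constant real exponents $\alpha,\beta>-1$ and $\gamma\geq1$. Identities proved for
these extend by analyticity. For $\nu\in\N^N$, define the moment
\[
\av\nu=\frac1{N!}\int_{\square_N}x^\nu w\dd x,\qquad
w=\prod_jx_j^\alpha(1-x_j)^\beta\prod_{j<k}|x_k-x_j|^{2\gamma}.
\]
It is symmetric in the entries of $\nu$. If $F=\sum f_\nu x^\nu$ is symmetric, then
$S_N[F]=\sum f_\nu\av\nu$. Let $\deg_i(\nu)$ be the sum of the $i$ largest entries of $\nu$
and $\delta_i(\nu)$ the sum of the $i$ smallest. Put
\[
A_{r,k}=1+r+\alpha+(k-1)\gamma,\qquad B_{r,k}=1+r+\alpha+\beta+(2N-k-1)\gamma .
\]

\begin{proposition}\label{prop:aomoto}
Suppose that $r$ occurs exactly $k$ times in $\nu$.
\begin{enumerate}
\item[(i)] If $r=\max\nu\geq1$, then $B_{r,k}\av\nu$ is a $\Z[\alpha,\beta,\gamma]$-linear
combination of moments $\av\mu$ with $\deg_i(\mu)\leq\deg_i(\nu)$ for all $i$.
\item[(ii)] If $r=\min\nu$, then $A_{r,k}\av\nu$ is a $\Z[\alpha,\beta,\gamma]$-linear
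combination of moments $\av\mu$ with $\delta_i(\mu)\geq\delta_i(\nu)$ for all $i$.
\end{enumerate}
In both cases, $r$ occurs exactly $k-1$ times in each $\mu$.
\end{proposition}

\begin{proof}
Arrange that $\nu=(r,\nu')$. For an integer $p\geq1$, the $x_1$-derivative of
$(1-x_1)x^{(p,\nu')}w$ has integral zero. This says that
\begin{equation}\label{eq:aomoto}
(p+\alpha)\av{p-1,\nu'}+\gamma\sum_{j=2}^N\Delta_j(p)
=(p+1+\alpha+\beta)\av{p,\nu'}+\gamma\sum_{j=2}^N\Delta_j(p+1),
\end{equation}
where $\Delta_j(p)=\frac2{N!}\int x^{(p,\nu')}(x_1-x_j)^{-1}w\dd x$. Symmetrize the last
integrand in $x_1,x_j$, and use
\[
\frac{x^py^q-x^qy^p}{x-y}=\operatorname{sgn}(p-q)
\sum_{\substack{u+v=p+q-1\\ \min(p,q)\leq u,v<\max(p,q)}}x^uy^v
\]
with $q=\nu_j$. Thus $\Delta_j(p)$ is $\operatorname{sgn}(p-\nu_j)$ times the sum of the
moments obtained from $\av\nu$ by replacing $(r,\nu_j)$ with these pairs $(u,v)$.

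(i) Take $p=r$. The moment $\av\nu$ occurs in $\Delta_j(r+1)$ once if $\nu_j=r$ and twice
if $\nu_j<r$. It does not occur on the left of \eqref{eq:aomoto}. Its coefficient is
therefore
\[
r+1+\alpha+\beta+(k-1)\gamma+2(N-k)\gamma=B_{r,k}.
\]
Every other term either lowers the first entry to $r-1$, or replaces $(r,\nu_j)$, where
$\nu_j<r$, by a pair with $u,v<r$ and $u+v\leq r+\nu_j$. It thus loses one entry $r$. No
$\deg_i$ increases, because neither the maximum nor the sum of the altered entries does.

(ii) Take $p=r+1$. If $\nu_j=r$, then $\Delta_j(r+1)=\av\nu$, so $\av\nu$ has coefficient
$A_{r,k}$ on the left. For these $j$ we also have $\Delta_j(r+2)=2\av{r+1,\nu'}$. Hence
every other term either raises the first entry to $r+1$, or replaces $(r,\nu_j)$, where
$\nu_j>r$, by a pair with $u,v>r$ and $u+v\geq r+\nu_j$. It thus loses one entry $r$. No
$\delta_i$ decreases, because neither the minimum nor the sum of the altered entries does.
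\end{proof}

The case $p=1$ of \eqref{eq:aomoto} leads to Selberg's formula \cite{Se},
\begin{equation}\label{eq:selberg}
S_N[1]=\av0=\frac1{N!}\prod_{j=1}^N
\frac{\Gamma(1+\alpha+(j-1)\gamma)\,\Gamma(1+\beta+(j-1)\gamma)\,\Gamma(1+j\gamma)}
{\Gamma(2+\alpha+\beta+(N+j-2)\gamma)\,\Gamma(1+\gamma)}.
\end{equation}
The short deduction is included in Appendix \ref{sec:selberg}.

\section{Removing singularities}

\subsection{The symmetric case}\label{sec:sym}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
\emph{Step 1: lowering.} Apply Proposition \ref{prop:aomoto}(i) to each monomial of $F$,
and repeat until only $\av0$ remains. Along any branch of this recursion, $(r,k)$ decreases
strictly in lexicographic order. So no $B_{r,k}$ is divided by twice. When we divide by
$B_{r,k}$ at a moment $\av\mu$, we have $rk=\deg_k(\mu)\leq\deg_k[F]$, that is,
$1\leq r\leq\bar d_{N-k+1}$. Hence $S_N[F]/\av0$ is a polynomial divided by
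\[
\prod_{j=1}^N\prod_{r=1}^{\bar d_j}B_{r,N-j+1}
=\prod_{j=1}^N\frac{\Gamma(2+\bar d_j+\alpha+\beta+(N+j-2)\gamma)}
{\Gamma(2+\alpha+\beta+(N+j-2)\gamma)} .
\]
By \eqref{eq:selberg}, there is a polynomial $P$ with
\begin{equation}\label{eq:step1}
S_N[F]=P(\alpha,\beta,\gamma)\prod_{j=1}^N
\frac{\Gamma(1+\alpha+(j-1)\gamma)\,\Gamma(1+\beta+(j-1)\gamma)\,\Gamma(1+j\gamma)}
{\Gamma(2+\bar d_j+\alpha+\beta+(N+j-2)\gamma)\,\Gamma(1+\gamma)} .
\end{equation}
Symmetrizing a monomial shows that each moment has such a formula too.

\emph{Step 2: raising.} Fix $j$ and an integer $s$ with $0\leq s<\bar\delta_j$. We claim
that $S_N[F]$ has no pole along the plane $H=\{A_{s,j}=0\}\subset\C^3$. Apply Proposition
\ref{prop:aomoto}(ii) to each monomial of $F$, and repeat until all entries exceed $s$.
This terminates, since each application raises the minimum or lowers its multiplicity.
When we divide by $A_{r,k}$ at a moment $\av\mu$, we have
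$rk=\delta_k(\mu)\geq\delta_k[F]$, that is, $r\geq\bar\delta_k$. So we never divide by
$A_{s,j}$. Each moment left at the end can be written as
\[
\av\mu(\alpha,\beta,\gamma)=\av{\mu_1-s-1,\dots,\mu_N-s-1}(\alpha+s+1,\beta,\gamma).
\]
By Step 1, it can have a pole along $\{A_{r,k}=0\}$ only if $r>s$. This proves the claim.

The product in \eqref{eq:step1} does have a pole along $H$. It comes from
$\Gamma(1+\alpha+(j-1)\gamma)$, the other factors being finite and nonzero at a generic
point of $H$. Therefore $A_{s,j}$ divides $P$. Since
$S_N[F](\alpha,\beta,\gamma)=S_N[\check F](\beta,\alpha,\gamma)$, the same reasoning shows
that $1+s+\beta+(j-1)\gamma$ divides $P$ for $0\leq s<\bar\delta'_j$. These linear factors
are pairwise coprime, so their product divides $P$. Absorbing them into the gamma
functions, by $z\Gamma(z)=\Gamma(z+1)$, gives the theorem.
\end{proof}

\subsection{The DF-symmetric case}\label{sec:DF}

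Adopt the hypotheses of Theorem \ref{thm:DF}. Since $(z_1\cdots z_N)^DF$ is a polynomial,
Propositions \ref{prop:polygon} and \ref{prop:mellin} apply with $a_S-D|S|$ in place of
$a_S$. So each polygonal contour integral below is meromorphic in
$(\alpha_\pm,\beta_\pm)\in\C^4$. Its poles lie on hyperplanes on which
$p\alpha_++q\alpha_-$ or $p\beta_++q\beta_-$ is constant, where $0\leq p\leq N_+$,
$0\leq q\leq N_-$, and $(p,q)\neq(0,0)$. By \eqref{eq:nonres}, these hyperplanes meet $\Pi$
in lines on which $\alpha_+$ or $\beta_+$ is constant.

We may therefore prove identities where the integrals converge, continue them, and then
restrict them to $\Pi$. This order matters, since $\Pi$ may contain no point of
convergence. We write $\doteq$ for equality up to a nowhere vanishing entire factor.

\begin{proposition}[Cf.\ \cite{DF,Su}]\label{prop:swap}
On $\Pi$, we have $I^h[F]=I_N[F]$ for every order of the heights.
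\end{proposition}

\begin{proof}
It suffices to exchange two adjacent arcs. If their variables have the same type, this is
a relabeling. Otherwise, call the variables $x$ (of type $+$) and $y$ (of type $-$), and
write $FW=(x-y)^{-2}\Phi$. Take $\Re\alpha_\pm$ and $\Re\beta_\pm$ large. Moving the arc of
$x$ across that of $y$ changes the integral by $\pm2\pi i$ times the integral of
$\partial_x\Phi|_{x=y}$ over the other $N-1$ arcs.

Compute $(\partial_x+\gamma_+\partial_y)\Phi$ at $x=y$ by the product rule. The factor $F$
contributes nothing, by \eqref{eq:DFsym}. A third variable $z$ contributes $\Phi/(y-z)$
times $2\gamma_+-2\gamma_+$ or $-2+2\gamma_+\gamma_-$, according to its type, and both
numbers are zero. Consequently,
\[
(1-\gamma_+)\,\partial_x\Phi\big|_{x=y}
=\Big(\frac{\alpha_++\gamma_+\alpha_-}{y}-\frac{\beta_++\gamma_+\beta_-}{1-y}\Big)
\Phi\big|_{x=y}-\gamma_+\frac{\mathrm d}{\mathrm dy}\big(\Phi\big|_{x=y}\big).
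\]
The last term integrates to zero, and $\gamma_+\neq1$ by \eqref{eq:nonres}. So the change
is a constant multiple of
$(\alpha_++\gamma_+\alpha_-)J_0-(\beta_++\gamma_+\beta_-)J_1$, where $J_0$ and $J_1$ are the
integrals of $\Phi|_{x=y}/y$ and $\Phi|_{x=y}/(1-y)$. These are polygonal contour integrals
in $N-1$ variables, with poles of the kind described above. Hence the change vanishes on
$\Pi$.
\end{proof}

Let $E\subseteq\{+,-\}$. Number the variables in any way such that $z_{p+1},\dots,z_N$ are
those with type in $E$. By Proposition \ref{prop:swap}, renumbering does not affect
$I_N[F]$ on $\Pi$. Let $L_E[F]$ be the integral of $FW$ over the following contours. The
variables $z_1,\dots,z_p$ run over arcs of small increasing heights. For $k>p$, the
variable $z_k$ runs around the triangle $1\to-k+ik\to-k-ik\to1$. These loops are nested,
and they surround $0$ and the arcs. The choice of branch affects $L_E[F]$ only up to
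$\doteq$.

\begin{proposition}[Cf.\ \cite{Fe}]\label{prop:loops}
On $\Pi$,
\[
L_E[F]\doteq I_N[F]\prod_{e\in E}\prod_{j=1}^{N_e}\sin\pi(\alpha_e+(j-1)\gamma_e).
\]
The same holds with $\beta_e$ in place of $\alpha_e$ if the contours are replaced by their
images under $z\mapsto1-z$.
\end{proposition}

\begin{proof}
First let all exponents be independent and of large real part. Flatten each loop onto
$[0,1]$. It becomes an upper side, run from $1$ to $0$, and a lower side, run from $0$ to
$1$. Choose the branch which agrees with that of \S\ref{sec:general} when all loop
variables are on their upper sides.

When $z_k$ passes to its lower side, $\arg z_k$ increases by $2\pi$, and $z_k$ moves from
above $z_1,\dots,z_{k-1}$ to below them. For $j<k$ we then have
$\arg(z_k-z_j)=\pi+\arg(z_j-z_k)$, where the last argument follows the convention of
\S\ref{sec:general}. Thus, with $\theta_k=\alpha_k+\sum_{j<k}\gamma_{j,k}$,
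\[
L_E[F]=\sum_{T\subseteq\{p+1,\dots,N\}}(-1)^{N-p-|T|}
\Big(\prod_{k\in T}e^{2\pi i\theta_k}\Big)I^{h(T)}[F],
\]
where $h_k(T)=-k$ for $k\in T$ and $h_k(T)=k$ otherwise. On $\Pi$, Proposition
\ref{prop:swap} turns the sum into $I_N[F]\prod_{k>p}(e^{2\pi i\theta_k}-1)$. If $z_k$ is
the $j$th variable of type $e$, then $\theta_k\equiv\alpha_e+(j-1)\gamma_e$ modulo $\Z$.
This proves the first claim. The second follows from the same computation in the
coordinates $1-z_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DF}]
We use twice that a meromorphic function on $\C^2$ with no polar curve is entire. Let
$g=N\max(|\gamma_+|,|\gamma_-|)$, so that $|\gamma_{j,k}|\leq g/N$ for all $j,k$. On $\Pi$,
put
\[
G(\alpha_+)=\prod_\pm\prod_{j=1}^{N_\pm}\Gamma(\alpha_\pm+(j-1)\gamma_\pm-M),\qquad
\tilde G(\alpha_+)=\prod_\pm\prod_{j=1}^{N_\pm}\Gamma(1+M-\alpha_\pm-(j-1)\gamma_\pm).
\]

\emph{Poles.} Fix a line on which $\alpha_+$ is constant. Let $E$ be the set of types $e$
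with $\Re\alpha_e\leq D+g$ on that line. In $L_E[F]$, only variables of the other types
reach $0$, and $\Re a_S>D|S|$ for every nonempty set $S$ of these. So $L_E[F]$ has no pole
along the line. By Proposition \ref{prop:loops}, the order of the pole of $I_N[F]$ is at
most the number of pairs $(e,j)$, $e\in E$, for which $\alpha_e+(j-1)\gamma_e$ is an
integer. Each such integer is at most $D+2g\leq M$, so the corresponding factor of
$G(\alpha_+)$ has a pole. The same argument applies to lines of constant $\beta_+$. Hence
\[
R[F]=\frac{I_N[F]}{G(\alpha_+)G(\beta_+)}\quad\text{is entire.}
\]

\emph{Zeroes.} Take $E=\{+,-\}$, and substitute $z_j\mapsto1/z_j$ in $L_E[F]$. Do this
first for independent exponents with $\Re\beta_j,\Re\gamma_{j,k}>0$, when the integrand is
bounded. The new contours are loops based at $1$ and star-shaped about $0$, with nesting
and orientation reversed. They can be deformed radially to the triangles, remaining nested.
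The integrand keeps its form up to $\doteq$, with $F$ replaced by
$F^*(z)=F(1/z_1,\dots,1/z_N)$ and $\alpha_j$ by
$-2-\alpha_j-\beta_j-2\sum_{k\neq j}\gamma_{j,k}$. On $\Pi$, these new exponents are
\[
\alpha_\pm^*=-2-\alpha_\pm-\beta_\pm-2(N_\pm-1)\gamma_\pm+2N_\mp .
\]
They satisfy $\alpha_+^*+\gamma_+\alpha_-^*=0$, and $F^*$ is DF-symmetric with the same
$D$. Thus $L_E[F](\alpha_+,\beta_+)\doteq L_E[F^*](\alpha_+^*,\beta_+)$ on $\Pi$.

By Proposition \ref{prop:loops} and the reflection formula for $\Gamma$, we have
$L_E[F]\doteq R[F]\,G(\beta_+)/\tilde G(\alpha_+)$, and likewise for $F^*$. Therefore
\[
\tilde G(\alpha_+^*)\,R[F](\alpha_+,\beta_+)\doteq
\tilde G(\alpha_+)\,R[F^*](\alpha_+^*,\beta_+).
\]
The left side can have poles only on lines of constant $\alpha_++\beta_+$, and the right
side only on lines of constant $\alpha_+$. So both are entire. After the reindexing
$j\mapsto N_\pm+1-j$, the product $\tilde G(\alpha_+^*)$ is the denominator in the theorem.
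The left side is thus the required function $I_{N;\mathrm{Reg}}[F]$.
\end{proof}

\appendix

\section{The $F=1$ case}\label{sec:selberg}

We derive \eqref{eq:selberg} along the classical lines of \cite{Ao} and
\cite[Chp.\ 8]{AAR}. By analyticity, we may take $\beta\geq0$ and $\gamma\geq1$. Write
$S_N(\alpha)$ and $\Sigma_N(\alpha)$ for the left and right sides of \eqref{eq:selberg},
and put $S_0=\Sigma_0=1$.

Let $1^k\in\N^N$ consist of $k$ ones followed by zeroes. For $\nu=1^k$ and $p=1$, relation
\eqref{eq:aomoto} reads
\[
B_{1,k}\av{1^k}=(1+\alpha+(N-k)\gamma)\av{1^{k-1}}.
\]
Since $\av{1^N}=S_N(\alpha+1)$, multiplying over $k$ shows that $S_N/\Sigma_N$ has period
$1$ in $\alpha$.

Let $\kappa=N(1+\beta+(N-1)\gamma)$, and substitute $x_j=e^{-t_j/\alpha}$. The bound
$|e^{-s/\alpha}-e^{-t/\alpha}|\leq|s-t|/\alpha$ for $s,t\geq0$ permits dominated
convergence, so $\alpha^\kappa S_N(\alpha)$ has a finite limit as $\alpha\to+\infty$. By
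Stirling's formula, $\alpha^\kappa\Sigma_N(\alpha)$ has a finite positive limit. The
periodic function $S_N/\Sigma_N$ therefore has a limit, and so it is independent of
$\alpha$.

Now let $\alpha\downarrow-1$. The probability measure $(1+\alpha)x_1^\alpha\dd x_1$ on
$[0,1]$ concentrates at $0$. The rest of the integrand is bounded on $\triangle_N$, because
$x_j^\alpha(x_j-x_1)^{2\gamma}\leq1$. Hence
$(1+\alpha)S_N(\alpha)\to S_{N-1}(2\gamma-1)$. Cancelling gamma factors gives
$(1+\alpha)\Sigma_N(\alpha)\to\Sigma_{N-1}(2\gamma-1)$ as well. By induction on $N$, we
conclude that $S_N=\Sigma_N$.

\end{document}
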